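\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Rank 9 Ulrich sheaves on small cubics]{An elementary construction of rank 9 Ulrich sheaves on cubic hypersurfaces of small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Matrix factorization, Ulrich sheaf, cubic hypersurface, Cartan cubic, Fermat cubic}

\begin{abstract}
In this note, we give a short, self-contained proof that a general cubic hypersurface of dimension at most $7$ carries an Ulrich sheaf of rank $9$. The earlier proofs depend on a \emph{Macaulay2} computation of Iliev and Manivel. We avoid it by realizing the Fermat cubic sevenfold as a coordinate section of the Cartan cubic. On this section the $27$ partial derivatives of the Cartan cubic become $9$ squares and $18$ binomials, and one sees by hand that they generate all cubics.
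\end{abstract}

\maketitle

\section{Introduction}

A matrix factorization of a polynomial $f$, in the sense of Eisenbud \cite{Eis80}, consists of two square matrices of polynomials $H,Q$ with $HQ=QH=f\cdot\Id$. If $f$ is homogeneous and the entries of $H$ are linear forms, then the cokernel of $H$ is an \emph{Ulrich sheaf} \cite{ESW03} on the hypersurface $V(f)$. One would like to find such sheaves of small rank.

For a general complex cubic, determinantal equations give rank $1$ in dimensions $1$ and $2$, and Pfaffian equations give rank $2$ in dimension $3$ \cite{Bea00}. Faenzi and Kim obtained rank $6$ in dimension $4$ \cite{FK22}. The following result of Iliev and Manivel, proved over $\mathbb C$, reaches dimension $7$.

\begin{thm}[{\cite{IM14}, \cite[Corollary 2.3]{Man19}; see also \cite{KS20}}]\label{thm:main}
A general cubic hypersurface of dimension at most $7$ carries an Ulrich sheaf of rank $9$.
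\end{thm}

Their argument has two steps. First, the Hessian matrix of the Cartan cubic in $\PP^{26}$ presents an Ulrich sheaf of rank $9$. Second, a general cubic sevenfold is a linear section of the Cartan cubic \cite[Proposition 2.2]{IM14}. The difficulty lies in the second step, where the parameter count leaves no room: we choose $27\cdot 9$ coefficients, modulo a group of dimension $78$, to obtain the $165$ coefficients of a cubic. Iliev and Manivel reduce this step to the claim that $16$ quadrics in $8$ variables, defined by octonion multiplication, generate all $120$ cubic monomials, and they check the claim with \emph{Macaulay2}. Kim and Schreyer \cite{KS20} construct the sheaf in another way, from the syzygies of the spinor tenfold, but their proof also quotes the second step.

The aim of this note is to carry out the second step by hand. As in \cite{IM14}, we show that the differential of the restriction map is surjective at one point. Our contribution is the choice of that point and the resulting verification, which we have not found in the literature. The Cartan cubic has coordinates indexed by $\FF_3^3$, which go back to Griess \cite{Gri90}. We keep the nine coordinates on the paraboloid $z=u_1^2+u_2^2$ and set the others to zero. The section is then the Fermat cubic. Surjectivity follows from a few two-term relations and the fact that every triangle in $\FF_3^2$ has a right angle.

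The whole proof takes place among $3\times3$ matrices. It needs no octonions, representation theory, syzygies or computer algebra, and it works in every characteristic other than $2$ and $3$.

The note is organized in two further sections. Section \ref{sec:prelim} contains known material on the Cartan cubic and its matrix factorization, with complete proofs. In Section \ref{sec:section}, we compute the Fermat section and prove Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
We fix the following symbols.
\[
\begin{array}{rl}
k & \text{an algebraically closed field of characteristic} \neq 2,3, \text{ such as } \mathbb C;\\
\omega\in k & \text{a primitive cube root of unity};\\
S=\bigoplus S_d & \text{the polynomial ring over $k$ in $n+1$ variables};\\
M^{\#} & \text{the adjugate of a $3\times 3$ matrix $M$}.
\end{array}
\]
Thus $MM^{\#}=M^{\#}M=\det M\cdot\Id$ and $(MM')^{\#}=M'^{\#}M^{\#}$.
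\end{notation}

\begin{defn}[cf. {\cite[Proposition 2.1]{ESW03}}]
A coherent sheaf $\mathcal E$ on a hypersurface $X\subset\PP^n$ is \emph{Ulrich} if it has a resolution
\[
0\to\mathcal O_{\PP^n}(-1)^{\oplus m}\to\mathcal O_{\PP^n}^{\oplus m}\to\mathcal E\to0.
\]
For $n\ge2$, this means that the $S$-module $\Gamma_*(\mathcal E)$ has a linear resolution of length $1$.
\end{defn}

We define the \emph{Cartan cubic form} on the $27$-dimensional space $V$ of triples of $3\times3$ matrices by
\[
N(A,B,C)=\det A+\det B+\det C-\tr(ABC).
\]
This is the norm form of the first Tits construction, and \eqref{eq:adjoint} below is its classical adjoint identity \cite{McC69}. The idea of differentiating this identity to get a matrix factorization appears in \cite[Remark 3.5]{KS20}; see also \cite{Kim19}.

\begin{prop}\label{prop:hessian}
Let $H$ be the Hessian matrix of $N$ in any linear coordinates on $V$. There is a $27\times27$ matrix $Q$ of quadrics with $HQ=QH=N\cdot\Id$.
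\end{prop}

\begin{proof}
The partial derivatives of $N$ have the same span as the entries of
\[
A'=A^{\#}-BC,\qquad B'=B^{\#}-CA,\qquad C'=C^{\#}-AB.
\]
We claim that
\begin{equation}\label{eq:adjoint}
A'^{\#}-C'B'=N\cdot A.
\end{equation}
By density we may assume $t=\det A\ne0$, so that $A'=A^{-1}(t\,\Id-ABC)$. The identity
\[
(t\,\Id-M)^{\#}=t(t-\tr M)\Id+tM+M^{\#}
\]
is clear for diagonal $M$, hence holds for all $M$ by conjugation and density. Take $M=ABC$ and multiply on the right by $(A^{-1})^{\#}=A/t$. This gives
\[
A'^{\#}=(\det A-\tr(ABC))A+ABCA+C^{\#}B^{\#}.
\]
Subtracting $C'B'=C^{\#}B^{\#}-(\det B+\det C)A+ABCA$, we obtain \eqref{eq:adjoint}.

Let $s$ be the column of coordinates and $g$ the column of partial derivatives of $N$. By \eqref{eq:adjoint} and its cyclic permutations, there is a quadratic map $h\colon k^{27}\to k^{27}$ with $h(g)=Ns$. If $h'$ denotes its Jacobian matrix, the chain rule gives
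\[
h'(g)H=N\cdot\Id+sg^{T}.
\]
Euler's formula says $g^T=\frac12s^TH$. Hence $Q=h'(g)-\frac12ss^T$ satisfies $QH=N\cdot\Id$. Then $Q/N$ is the inverse of $H$, so $HQ=N\cdot\Id$ as well.
\end{proof}

Next we recall the coordinates indexed by $\FF_3^3$. Up to normalization they are those of \cite{Gri90}; see \cite{DM09} for the associated grading and \cite[(3.1) and Appendix A]{Nas26} for a version of the formula below. A \emph{line} over $\FF_3$ always means an affine line $\{p,p+d,p-d\}$ with $d\neq0$. Three points have sum zero exactly when they are all equal or form a line. For $u,v\in\FF_3^2$, we write
\[
u\cdot v=u_1v_1+u_2v_2,\qquad [u,v]=u_1v_2-u_2v_1.
\]
To the line $L\subset\FF_3^2\times\FF_3$ through $(u,z)$ with direction $(d,\delta)$, we attach the scalar
\begin{equation}\label{eq:gamma}
\gamma(L)=\omega^{\delta[u,d]}.
\end{equation}
It depends neither on the chosen point of $L$ nor on the sign of the direction.

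\begin{prop}\label{prop:lines}
There are linear coordinates $s_p$ $(p\in\FF_3^3)$ on $V$ such that
\begin{equation}\label{eq:lines}
N=\sum_{p}s_p^3-3\sum_{L}\gamma(L)\prod_{p\in L}s_p,
\end{equation}
where $L$ runs over the lines in $\FF_3^3$.
\end{prop}

\begin{proof}
Let $D=\operatorname{diag}(1,\omega,\omega^2)$, and let $T$ be the cyclic permutation matrix with $TD=\omega DT$. For $u\in\FF_3^2$, put $E_u=\omega^{-u_1u_2}D^{u_1}T^{u_2}$. Then
\[
E_uE_v=\omega^{[u,v]}E_{u+v},\qquad E_0=\Id,\qquad \tr E_u=0\quad(u\ne0).
\]
So the $E_u$ form a basis of the $3\times3$ matrices, dual to $\frac13E_{-u}$ under the trace form. Moreover, $\tr(E_uE_vE_w)$ equals $3\omega^{[u,v]}$ if $u+v+w=0$, and vanishes otherwise. Define the coordinates by
\[
A=\sum_u s_{(u,0)}E_u,\qquad B=\sum_u s_{(u,1)}E_u,\qquad C=\sum_u s_{(u,2)}E_u.
\]
The lines with $\delta\ne0$ are the triples $L=\{(u,0),(v,1),(w,2)\}$ with $u+v+w=0$, and for these $\gamma(L)=\omega^{[u,v-u]}=\omega^{[u,v]}$. Thus $-\tr(ABC)$ is exactly their contribution to \eqref{eq:lines}.

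For the determinants, write $\sum a_uE_u=a_0\Id+M$ with $\tr M=0$. By Newton's identities,
\[
\det(a_0\Id+M)=a_0^3-\tfrac12a_0\tr(M^2)+\tfrac13\tr(M^3).
\]
The middle term gives $-3a_0a_ua_{-u}$ for each line $\{0,u,-u\}$. The last term gives $a_u^3$ for each $u\ne0$. It also gives $3(\omega+\omega^{-1})a_ua_va_w=-3a_ua_va_w$ for each line $\{u,v,w\}$ missing $0$, since $[u,v]=[v,w]=[w,u]\neq0$. Hence $\det A+\det B+\det C$ accounts for the cubes and for the lines with $\delta=0$.
\end{proof}

\section{Computing a linear section}\label{sec:section}

We now come to the step for which \cite{IM14} uses a computer. We prove it in the following form.

\begin{thm}\label{thm:section}
Let $n\le8$. The Fermat cubic $x_0^3+\dots+x_n^3$ has a Zariski open neighborhood in $S_3$ all of whose members can be written as
\[
\det A+\det B+\det C-\tr(ABC),
\]
where $A,B,C$ are $3\times3$ matrices of linear forms.
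\end{thm}

Let us first deduce the existence of Ulrich sheaves.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X=V(f)\subset\PP^n$ be a general cubic with $n\le8$. If $n=1$, take $\mathcal O_X^{\oplus9}$. Otherwise $f$ is irreducible, and by Theorem \ref{thm:section} we have $f=N(\ell)$ for a tuple $\ell$ of $27$ linear forms. Proposition \ref{prop:hessian} gives $H(\ell)Q(\ell)=f\cdot\Id$. So the linear matrix $H(\ell)$ is injective and its cokernel is annihilated by $f$; that is, it presents an Ulrich sheaf $\mathcal E$ on $X$. Its determinant has degree $27$ and divides $f^{27}$, hence equals $f^9$ up to a nonzero scalar. The rank of $\mathcal E$ is its length at the generic point of $X$. This length is the order of $\det H(\ell)$ along $X$, which is $9$.
\end{proof}

To prove Theorem \ref{thm:section}, take $n=8$ and index the variables as $x_u$ with $u\in\FF_3^2$. Consider the paraboloid
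\[
K=\{(u,u\cdot u)\mid u\in\FF_3^2\}\subset\FF_3^3,
\]
the classical example of a nine-point set containing no line (cf. \cite{Bos47}). Let $\ell^0$ be the substitution
\[
s_{(u,u\cdot u)}\mapsto x_u,\qquad s_p\mapsto0\quad(p\notin K).
\]
Every nonzero $d\in\FF_3^2$ has $d\cdot d=\pm1$. For $\lambda=\pm1$, the solutions of $d\cdot d=\lambda$ are $\pm a,\pm b$, where $(a,b)$ is the orthogonal basis
\begin{equation}\label{eq:bases}
\begin{aligned}
a&=(1,0),& b&=(0,1) &&\text{if }\lambda=1,\\
a&=(1,1),& b&=(-1,1)&&\text{if }\lambda=-1.
\end{aligned}
\end{equation}
In both cases $[a,b]=\lambda$. In particular, the four directions of $\FF_3^2$ form two perpendicular pairs.

\begin{lem}\label{lem:restrict}
We have $N(\ell^0)=\sum_ux_u^3$. Up to factors $\pm3$, the $27$ quadrics $\frac{\partial N}{\partial s_p}(\ell^0)$ are the $9$ squares $x_u^2$ and the $18$ binomials
\begin{equation}\label{eq:binomial}
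\omega^{ij}x_{e+a}x_{e-a}+\omega^{-ij}x_{e+b}x_{e-b},\qquad e=ia+jb,
\end{equation}
where $i,j\in\FF_3$ and $(a,b)$ is one of the two bases \eqref{eq:bases}.
\end{lem}

\begin{proof}
Any two distinct points of $\FF_3^2$ can be written as $e\pm d$ with $d\ne0$. The points of $K$ above them are
\[
p\pm(d,-e\cdot d),\qquad\text{where } p=(e,\ e\cdot e+d\cdot d).
\]
The line $L$ joining them has third point $p\notin K$, and $\gamma(L)=\omega^{-(e\cdot d)[e,d]}$ by \eqref{eq:gamma}. Thus $K$ contains no line. By \eqref{eq:lines}, we get $N(\ell^0)=\sum x_u^3$, and the derivative indexed by $(u,u\cdot u)$ becomes $3x_u^2$.

A point outside $K$ has the form $p=(e,e\cdot e+\lambda)$ with $\lambda=\pm1$. It lies on exactly two lines that meet $K$ twice, namely those with $d=\pm a$ and $d=\pm b$. Write $e=ia+jb$. Then
\[
e\cdot a=i\lambda,\quad [e,a]=-j\lambda,\qquad e\cdot b=j\lambda,\quad [e,b]=i\lambda,
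\]
so these lines have $\gamma=\omega^{ij}$ and $\gamma=\omega^{-ij}$, respectively. Hence the derivative indexed by $p$ becomes $-3$ times \eqref{eq:binomial}.
\end{proof}

\begin{lem}\label{lem:generate}
The ideal $J$ generated by the squares $x_u^2$ and the binomials \eqref{eq:binomial} contains every cubic form.
\end{lem}

\begin{proof}
We only need to consider monomials $x_ux_vx_w$ with $u,v,w$ distinct. These three points form either a triangle or a line.

\emph{Triangles.} The sides of a triangle take three of the four directions, so two sides are perpendicular. Write the ends of the third side as $e\pm d$, and the remaining vertex as $e+d'$. Perpendicularity says $(d'-d)\cdot(d'+d)=0$, that is, $d'\cdot d'=d\cdot d$. Since $d'\ne\pm d$, one of the binomials \eqref{eq:binomial} has the form
\[
\alpha\,x_{e+d}x_{e-d}+\beta\,x_{e+d'}x_{e-d'},\qquad\alpha\ne0.
\]
Multiply it by $x_{e+d'}$. The second term becomes divisible by a square, and therefore $x_{e+d}x_{e-d}x_{e+d'}\in J$.

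\emph{Lines.} For one of the bases \eqref{eq:bases}, the monomial of a given line is among
\[
r_j=\prod_{i\in\FF_3}x_{ia+jb},\qquad c_i=\prod_{j\in\FF_3}x_{ia+jb}.
\]
Multiplying \eqref{eq:binomial} by $x_e$, we find
\[
\omega^{ij}r_j+\omega^{-ij}c_i\equiv0\pmod J\qquad\text{for all } i,j\in\FF_3.
\]
The relations with $ij=0$ give $c_i\equiv-r_0$ and $r_j\equiv-c_0\equiv r_0$. The relation with $i=j=1$ then reads $(\omega-\omega^{-1})r_0\equiv0$. Hence all $r_j$ and $c_i$ lie in $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:section}]
Let $n=8$, and consider the morphism of affine spaces
\[
\Phi\colon S_1^{\oplus27}\to S_3,\qquad\ell\mapsto N(\ell).
\]
Its differential at $\ell^0$ sends $(m_p)$ to $\sum_pm_p\frac{\partial N}{\partial s_p}(\ell^0)$. By Lemmas \ref{lem:restrict} and \ref{lem:generate}, it is surjective. So $\Phi$ is smooth at $\ell^0$, and its image contains an open neighborhood of $\Phi(\ell^0)=\sum x_u^3$.

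For $n<8$, set $8-n$ of the variables to zero. On cubic forms this is a surjective linear map, hence an open map, and it takes the neighborhood just found to one with the required property.
\end{proof}

\begin{rem}
The construction is explicit for the Fermat cubic sevenfold itself. Its Ulrich sheaf of rank $9$ is presented by the matrix $H(\ell^0)$, whose rows and columns are indexed by $\FF_3^3$. By \eqref{eq:lines}, the entry at $(p,q)$ vanishes unless $-p-q=(u,u\cdot u)$ for some $u$. In that case it is $6x_u$ if $p=q$, and $-3\gamma(L)x_u$ if $p$ and $q$ span a line $L$.
\end{rem}

\end{document}
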